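\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{Removal of pressure oscillations by stabilized discretizations of Biot's model on general polygonal and polyhedral bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite element schemes for Biot's consolidation model that are stabilized by a Laplacian of the pressure rate. Such schemes are known to suppress pressure oscillations in one dimension, and we prove that they do so in two and three dimensions. In the maximum norm, the discrete pressure equals an explicit probability average in time of the exact pressure, up to an error that decays like a power of the stabilization parameter. The bound is uniform in the mesh size, the time step, the size of the permeability and the bounded initial pressure. It holds on nonconvex bodies made of several anisotropic materials, with mixed boundary conditions and without angle conditions on the mesh. We also prove a weak maximum principle for the exact and discrete pressures, in spite of the stress singularities. In three dimensions the estimates carry a weight at those vertices, if any, where the undrained displacement can fail to be H\"older continuous.
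\end{abstract}
\end{frontmatter}

\section{Introduction}

Biot's theory~\cite{biot} describes a porous elastic solid together with the fluid in its pores. In the quasi-static regime, the displacement $u$ and the pore pressure $p$ satisfy
\[
-\ddiv(\mathcal C\nabla u-p\,\alpha)=\text{load},\qquad
\partial_t(sp+\alpha:\nabla u)-\kappa\ddiv K\nabla p=0 .
\]
Here $\mathcal C$ is the elasticity tensor, $\alpha$ the Biot tensor, $s\ge0$ the storage coefficient and $\kappa K$ the hydraulic conductivity. We single out the factor $\kappa>0$ because it ranges over many orders of magnitude in geomechanics and biomechanics. For well-posedness see~\cite{showalter}.

A sudden load creates a layer of width $\sqrt{\kappa t}$ at a drained boundary, and finite element pressures oscillate until the mesh resolves this layer~\cite{VV,haga}. Inf-sup stable pairs~\cite{ML} do not cure the problem. Aguilar et al.~\cite{aguilar} added the term $\varepsilon h^2(\nabla\partial_tp,\nabla q)$ to the flow equation. Rodrigo, Gaspar, Hu and Zikatanov~\cite{RGHZ} proved energy estimates for the resulting P1-P1 and MINI schemes, determined the values of $\varepsilon$ that give monotonicity in one dimension, and saw the oscillations disappear in two-dimensional tests. They left the justification in higher dimensions as an open problem. The later work~\cite{pe}, which proposes a related stabilization, again records that no theory is available.

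There are three obstacles. The pressure Schur complement is dense when $d\ge2$, so the one-dimensional sign argument does not apply. Stresses are in general unbounded at corners, at material junctions and where the boundary condition changes. Finally, the exact pressure can rise above its initial maximum, which is the Mandel--Cryer effect~\cite{mandel,cryer}. A theorem must therefore tell spurious extrema from physical ones.

We do this by identifying what the stabilization does. Let the added term be $\delta^2(K\nabla\partial_tp,\nabla q)$ with $\delta^2=\varepsilon h^2\le1$, and let $f$ be the initial pressure. Theorem~\ref{thm:main} gives an explicit random time $\Theta_n$, with mean $t_n+\delta^2/\kappa$, and an exponent $\sigma>0$ such that
\begin{equation}\label{eq:intro}
\|p_h^n-\E\,p(\Theta_n)\|_\infty\le C\Big(h^2+\frac{1}{\varepsilon+\kappa t_n/h^2}\Big)^{\sigma/2}\|f\|_\infty .
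\end{equation}
An average of exact pressures inherits every bound and every monotonicity property that they have in common. So all spurious oscillations are $O(\varepsilon^{-\sigma/2})$, however small $\kappa$ and the time step are. For fixed $\varepsilon$ they decay once $\kappa t_n\gg h^2$, which is a multidimensional form of the criterion of Vermeer and Verruijt~\cite{VV}. Estimate~\eqref{eq:intro} holds on every polygon. On every polyhedron it holds with a weight at certain vertices, and the weight is absent if undrained displacements are H\"older continuous. We also prove $\|p(t)\|_\infty+\|p_h^n\|_\infty\le C\|f\|_\infty$ in the same generality. We know of no published result of either kind for $d\ge2$.

The passage from resolvents to maximum norm estimates is classical for the heat equation~\cite{thomee}. The closest nonlocal analogues are the $L^\infty$ resolvent estimates for the Stokes operator in nonsmooth domains~\cite{GS,shen}. The random time is an instance of Bochner subordination~\cite{SSV}, and its use is related to the positivity theory of Bolley and Crouzeix~\cite{BC}. We also borrow superapproximation from~\cite{NS}, the iteration over scales from~\cite{giaquinta,AL}, and the bootstrap for localized matrices from~\cite{SS,tessera}. The main new step is to write the resolvent problem for the Darcy flux. The nonlocal undrained operator then acts only on divergences, and their cancellation compensates for the stress singularities.

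Section~\ref{sec:scheme} introduces the schemes and the random time. Section~\ref{sec:stab} proves stability in the maximum norm, and Section~\ref{sec:error} proves the main theorem. Section~\ref{sec:bench} discusses benchmark problems, and Section~\ref{sec:concl} concludes. The local regularity estimates are proved in the appendix.

\section{Pressure oscillations: the effect of the stabilization}\label{sec:scheme}

\subsection{The model}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a connected Lipschitz polytope of diameter $1$. Let $\mathcal K$ be a fixed conforming partition of $\Omega$ into simplices, called cells. Their $(d-1)$-dimensional faces are called facets. On each cell the coefficients are constant. The tensor $\mathcal C$ has the usual symmetries and is positive definite on symmetric matrices, $\alpha$ and $K$ are symmetric positive definite, and $s\ge0$.

Each boundary facet $F$ carries a subspace $V_F\subset\mathbb R^d$. It is $\{0\}$ on a clamped facet, the tangent space on a sliding facet and $\mathbb R^d$ on a free facet; other choices are allowed. The drained boundary $\Gamma_p$ is a union of boundary facets. Set
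\[
V=\{v\in H^1(\Omega)^d: v\in V_F\text{ on each }F\},\qquad Q=\{q\in H^1(\Omega): q=0\text{ on }\Gamma_p\},
\]
\[
a(u,v)=(\mathcal C\nabla u,\nabla v),\qquad b(v,q)=(\alpha:\nabla v,q),\qquad a_p(p,q)=(K\nabla p,\nabla q).
\]
We assume that $V$ contains no nonzero rigid motion, so that $a$ is coercive. We write $\|\cdot\|$ and $\|\cdot\|_\omega$ for the norms of $L^2(\Omega)$ and $L^2(\omega)$.

Let $f\in L^\infty(\Omega)$ be the initial pressure, and measure $u$ from the initial configuration. For all $v\in V$ and $q\in Q$ the model reads
\begin{equation}\label{eq:model}
a(u,v)-b(v,p)=-b(v,f),\qquad \frac{d}{dt}\big[(sp,q)+b(u,q)\big]+\kappa a_p(p,q)=0,
\end{equation}
with $p(0)=f$. Define $u_q\in V$ by $a(u_q,\cdot)=b(\cdot,q)$, and put $S(p,q)=(sp,q)+a(u_p,u_q)$. Then $S(\partial_tp,q)+\kappa a_p(p,q)=0$.

\subsection{Stabilized discretizations}

Consider shape regular, quasi-uniform simplicial meshes that refine $\mathcal K$ and have maximal diameter $h$. Let $Q_h\subset Q$ be a continuous Lagrange space of fixed degree. Let $V_h\subset V$ be such a space too, or the MINI space. This includes the P1-P1, MINI and Taylor--Hood pairs. Let
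\[
c_h(p,q)=h^2(M\nabla p,\nabla q),
\]
where $M$ is a symmetric positive semidefinite matrix field, bounded uniformly in $h$. For $\delta\ge0$, $t_n=n\tau$ and $\bar\partial p^n=(p^n-p^{n-1})/\tau$, the scheme is
\begin{equation}\label{eq:scheme}
\begin{aligned}
&a(u_h^n,v)-b(v,p_h^n)=-b(v,f), && n\ge0,\\
&(s\bar\partial p_h^n,q)+b(\bar\partial u_h^n,q)+(c_h+\delta^2a_p)(\bar\partial p_h^n,q)+\kappa a_p(p_h^n,q)=0, && n\ge1,\\
&(s(p_h^0-f),q)+b(u_h^0,q)+(c_h+\delta^2a_p)(p_h^0,q)=0,
\end{aligned}
\end{equation}
for all $(v,q)\in V_h\times Q_h$.

The scheme of~\cite{RGHZ} with parameter $\varepsilon$ has $s=0$, $\alpha=I$, $M=\varepsilon I$ and $\delta=0$. If $K=I$, it is also obtained with a fixed $M=\varepsilon_0I$ and $\delta^2=(\varepsilon-\varepsilon_0)h^2$, and this lets us vary $\varepsilon$. The mass lumping stabilization of~\cite{pe} is also of the form $c_h$.

Let $u_{q,h}\in V_h$ be the Galerkin approximation of $u_q$, and put
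\[
S_h^\circ(p,q)=(sp,q)+a(u_{p,h},u_{q,h}),\qquad S_h=S_h^\circ+c_h .
\]
Our standing assumption is the usual stability condition.
\begin{itemize}
\item[(A)] There is $c_0>0$ such that $S(q,q)\ge c_0\|q\|^2$ on $L^2(\Omega)$ and $S_h(q,q)\ge c_0\|q\|^2$ on $Q_h$.
\end{itemize}
It holds if $s>0$ in every cell. Now let $s=0$ and $\alpha=I$, and suppose that each boundary facet is clamped, sliding, or free and drained, and that at least one is free. Then (A) holds if the pair is Stokes stable or if $M\ge\varepsilon_0I$ with $\varepsilon_0>0$; compare~\cite[Section 3]{RGHZ}. In the latter case, write $q=\ddiv v$ with $\|v\|_{H^1}\le C\|q\|$, take a Cl\'ement interpolant $v_h$, and integrate $(\ddiv(v-v_h),q)$ by parts.

The constants hidden in $\lesssim$ depend only on $\Omega$, $\mathcal K$, $\mathcal C$, $\alpha$, $s$, $K$, the boundary conditions, the mesh regularity, the degrees, the bound for $M$, and $c_0$. They never depend on $h$, $\tau$, $\kappa$, $\delta$, $n$ or $f$.

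\subsection{The stabilization as a random change of time}

Let $G$ be the nonnegative selfadjoint operator of the form $a_p$ in the Hilbert space $(L^2(\Omega),S)$, so that $p(t)=e^{-\kappa tG}f$. Define $G_h$ on $Q_h$ and $f_h\in Q_h$ by
\[
S_h(G_hp,q)=a_p(p,q),\qquad S_h(f_h,q)=S_h^\circ(f,q)\qquad(q\in Q_h).
\]
Let $\xi_0,\xi_1,\dots$ be exponential random variables of mean one. Let $\beta_1,\beta_2,\dots$ equal $1$ with probability $\kappa\tau/(\delta^2+\kappa\tau)$ and $0$ otherwise. All these variables are independent. Set
\begin{equation}\label{eq:Theta}
\Theta_n=\frac{\delta^2}{\kappa}\,\xi_0+\Big(\frac{\delta^2}{\kappa}+\tau\Big)\sum_{j=1}^n\beta_j\xi_j .
\end{equation}

\begin{lemma}\label{lem:time}
For $n\ge1$ we have $p_h^n=\E\,e^{-\kappa\Theta_nG_h}f_h$. Moreover,
\[
\E(\Theta_n-t_n)=\frac{\delta^2}{\kappa},\qquad
\E(\Theta_n-t_n)^2=\frac{2\delta^4}{\kappa^2}+t_n\Big(\frac{2\delta^2}{\kappa}+\tau\Big),
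\]
and $\E(\kappa\Theta_n)^{-\nu}\le\Gamma(1-\nu)(\delta^2+\kappa t_n)^{-\nu}$ for $0<\nu<1$.
\end{lemma}

\begin{proof}
Eliminating the displacement from~\eqref{eq:scheme} gives $(I+\delta^2G_h)p_h^0=f_h$ and $(I+(\delta^2+\kappa\tau)G_h)p_h^n=(I+\delta^2G_h)p_h^{n-1}$. Hence $p_h^n=r_n(G_h)f_h$, where
\[
r_n(\lambda)=\frac1{1+\delta^2\lambda}\Big(\frac{1+\delta^2\lambda}{1+(\delta^2+\kappa\tau)\lambda}\Big)^n=\E\,e^{-\lambda\kappa\Theta_n}.
\]
The two moments follow directly from~\eqref{eq:Theta}. Bernoulli's inequality gives $r_n(\lambda)\le(1+(\delta^2+\kappa t_n)\lambda)^{-1}$. Insert this in $\E(\kappa\Theta_n)^{-\nu}=\Gamma(\nu)^{-1}\int_0^\infty\lambda^{\nu-1}r_n(\lambda)\,d\lambda$.
\end{proof}

Thus the stabilization moves the evaluation to times at which the layer has width at least of order $\delta$. It remains to compare $e^{-tG_h}f_h$ with $e^{-tG}f$ in the maximum norm, for data that are merely bounded. Neither operator is known to preserve signs.

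\section{Stability in the maximum norm}\label{sec:stab}

\subsection{Stability of a class of localized matrices}

The following lemma is a weighted, operator valued version of results in~\cite{SS,tessera}, and the proof follows their method.

\begin{lemma}\label{lem:matrix}
Let $\{x_i\}$ be a finite $1$-separated subset of $\mathbb R^d$, $d\le3$, and let $0<\theta\le1$ and $\omega_i>0$. Let $A=(A_{ij})$ be a matrix of operators on a Hilbert space, with $\|A_{ij}\|\le t_{ij}=t_{ji}$. Suppose that $\|y\|_{\ell^2}\le C_0\|Ay\|_{\ell^2}$ for all $y$, and that
\[
\frac{\omega_i}{\omega_j}\le C_0(1+|x_i-x_j|),\qquad \sum_jt_{ij}(1+|x_i-x_j|)^\theta\frac{\omega_i}{\omega_j}\le C_0 .
\]
Then $\max_i\omega_i\|y_i\|\le C\max_i\omega_i\|(Ay)_i\|$, with $C=C(C_0,\theta)$.
\end{lemma}

\begin{proof}
For $\mu\in[0,1]$ let $[y]_\mu$ be the $\ell^{2/(1-\mu)}$ norm of $(\omega_i^\mu\|y_i\|)_i$. The matrix $t_{ij}(1+|x_i-x_j|)^\theta$ is bounded in $[\cdot]_1$ by assumption. It is bounded in $[\cdot]_0$ by Schur's test, and so in every $[\cdot]_\mu$ by interpolation. Let $A^N$ be $A$ with the entries $|x_i-x_j|>N$ deleted. Then $A-A^N$ has norm $O(N^{-\theta})$ in all these norms.

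Fix $\epsilon<\theta/5$ with $1/\epsilon\in\mathbb N$. Suppose that $[y]_\mu\le C[Ay]_\mu$ for all $y$, and let $\mu'=\mu+\epsilon\le1$. For large $N$ the same bound holds for $A^N$. Take a Lipschitz function $\phi$ with compact support that equals $1$ on the unit cube, and put $\phi_k(x)=\phi(x/N-k)$ for $k\in\mathbb Z^d$.

Both $\phi_ky$ and $A^N\phi_ky$ are supported in a ball $O_k$ of radius $CN$. This ball contains $O(N^d)$ points, and $\omega$ varies on it by a factor $O(N)$. On sequences supported in $O_k$, the norm $[\cdot]_{\mu'}$ and a fixed multiple of $[\cdot]_\mu$ therefore agree up to factors $CN^{\pm(1+d/2)\epsilon}$. Since $|\phi_k(x_i)-\phi_k(x_j)|\le C(|x_i-x_j|/N)^\theta$, we obtain
\[
[\phi_ky]_{\mu'}\le CN^{5\epsilon}[A^N\phi_ky]_{\mu'}\le CN^{5\epsilon}\big([\phi_kA^Ny]_{\mu'}+N^{-\theta}[1_{O_k}y]_{\mu'}\big).
\]
The balls have bounded overlap. Taking the $\ell^{2/(1-\mu')}$ norm in $k$ gives
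\[
[y]_{\mu'}\le CN^{5\epsilon}[Ay]_{\mu'}+CN^{5\epsilon-\theta}[y]_{\mu'}.
\]
The last term is absorbed for large $N$. After $1/\epsilon$ steps we pass from $\mu=0$ to $\mu=1$.
\end{proof}

\subsection{The undrained problem}\label{sec:undrained}

We treat the continuous problem as the case $h=0$, with $Q_0=Q$, $S_0=S$, $G_0=G$, $f_0=f$ and no stabilization. Let $X_0=V\times L^2(\Omega)$ and $X_h=V_h\times Q_h$. For $W=(u,p)\in X_h$ put $\Lambda W=(\nabla u,p,h\nabla p)$, where the last entry is zero if $h=0$. With $Z=(v,q)$, the undrained form is
\[
\B(W,Z)=a(u,v)-b(v,p)-b(u,q)-(sp,q)-c_h(p,q)=(\A\Lambda W,\Lambda Z).
\]
The matrix field $\A$ is bounded and symmetric. It does not couple the third entry to the first two, and its block for the first two is constant on each cell. Eliminating $u$ and using (A), we get
\begin{equation}\label{eq:infsup}
\|\Lambda W\|\lesssim\sup_{Z\in X_h}\frac{|\B(W,Z)|}{\|\Lambda Z\|}\qquad(W\in X_h,\ h\ge0).
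\end{equation}
For $D\in L^2$, solve $\B(W,Z)=(D,\Lambda Z)$ for all $Z\in X_h$ and set $\U D=\Lambda W$. The operator $\U$ is symmetric and uniformly bounded on $L^2$.

Let $B_r(x)$ be the part of the ball of radius $r$ about $x\in\overline\Omega$ that lies in $\Omega$. We call $W\in X_h$ a \emph{solution in} $B_R(x)$ if $\B(W,Z)=0$ for all $Z\in X_h$ that vanish outside $B_R(x)$. Inside a cell, an affine displacement with gradient $L$ and a constant pressure $p_*$ form a solution, for every $h$, if $\alpha:L+sp_*=0$. We call such a triple $(L,p_*,0)$ a \emph{constant state}. Put
\[
E(r)=r^{-d/2}\|\Lambda W\|_{B_r(x)},\qquad \widehat E(r)=r^{-d/2}\min_{Y}\|\Lambda W-Y\|_{B_r(x)},
\]
where $Y$ runs over the constant states.

When $d=3$, a vertex $x$ of $\mathcal K$ is \emph{regular} if there is $\gamma>0$ such that all solutions in $B_R(x)$ with $h=0$ satisfy $E(r)\lesssim(R/r)^{1-\gamma}E(R)$ for $r\le R\le1$. This is Morrey's condition for H\"older continuity of the undrained displacement, and it allows unbounded stresses. Let $\V$ be the set of vertices that are not regular. When $d=2$ we put $\V=\emptyset$. Define
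\[
\rho(x)=\dist(x,\V),\qquad \rho\equiv1\ \text{ if }\V=\emptyset .
\]
Let $\rho_1(x)$ and $\rho_2(x)$ be the distances from $x$ to the facets and to the $(d-2)$-dimensional faces of $\mathcal K$, and let $\rho_3=\rho$. Then $\rho_1\le\rho_2\le\rho_3\le1$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:decay}
There is $\gamma\in(0,1/2)$ with the following property, where $\eta=\gamma/4$. If $W\in X_h$ is a solution in $B_R(x)$ and $0\le h\le r\le R\le1$, then
\begin{align*}
\widehat E(r)&\lesssim(r/R)^{1-\eta}\widehat E(R)&&\text{if }R\le\rho_1(x),\\
E(r)&\lesssim(R/r)^{\eta}E(R)&&\text{if }R\le\rho_2(x),\\
E(r)&\lesssim(R/r)^{1-\gamma}E(R)&&\text{if }R\le\rho_3(x),\\
E(r)&\lesssim(R/r)^{3/2-\gamma}E(R)&&\text{in all cases.}
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:holder}
Let $0\le h\le r\le1$, and let $p\in Q_h$ satisfy $a_p(p,q)=(g,q)$ for all $q\in Q_h$. Then
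\[
\sup_{B_r(x)}|p|+r^{\gamma/2}[p]_{C^{\gamma/2}(B_r(x))}\lesssim r^{-d/2}\big(\|p\|_{B_{2r}(x)}+r\|\nabla p\|_{B_{2r}(x)}+r^2\|g\|_{B_{2r}(x)}\big).
\]
\end{lemma}

Fix $r>0$ with $h\le r\le1$, and put $\bar\rho=\max(r,\rho)$. Take a maximal $r$-separated set $\{x_i\}\subset\overline\Omega$ and let $B_i=B_{4r}(x_i)$. An \emph{atom at $j$} is a function $D\in L^2$ that vanishes outside $B_j$ and, if $\rho_1(x_j)\ge4r$, is orthogonal to the constant states. Let $k_{ij}$ be the supremum of $\|\U D\|_{B_i}$ over all atoms at $j$ with $\|D\|\le1$.

\begin{lemma}\label{lem:kernel}
With $\theta=\gamma/4$, we have for every $i$
\[
\sum_jk_{ij}\Big(1+\frac{|x_i-x_j|}{r}\Big)^{2\theta}\Big(\frac{\bar\rho(x_i)}{\bar\rho(x_j)}\Big)^{1/2}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Put $R=|x_i-x_j|$. There are boundedly many terms with $R<8r$, and each is bounded. Let $R\ge8r$, and put $\lambda_\nu(x)=\max\{1,R/\max(r,\rho_\nu(x))\}$.

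Let $W$ be a solution in $B_{R/2}(x)$. Apply Lemma~\ref{lem:decay} between the successive radii
\[
R/2\ge R_3\ge R_2\ge R_1\ge4r,\qquad R_\nu=\min\{R/2,\max(4r,\rho_\nu(x))\}.
\]
Since $R/R_\nu\approx\lambda_\nu(x)$, this gives
\begin{equation}\label{eq:sup}
E(4r)\lesssim(R/r)^{1-\gamma}\lambda_3(x)^{1/2}E(R/2).
\end{equation}
Now let $x=x_j$ and let $D$ be an atom at $j$. If $\rho_1(x_j)\ge4r$, we may subtract a constant state from $\Lambda W$ and use the first line of the lemma below $R_1$. Otherwise $R_1=4r$. In both cases,
\[
|(D,\Lambda W)|\lesssim r^{d/2}\|D\|\,w_jE(R/2),
\]
where
\[
w_j=\Big(\frac r{R_1}\Big)^{1-\eta}\Big(\frac{R_2}{R_1}\Big)^{\eta}\Big(\frac{R_3}{R_2}\Big)^{1-\gamma}\Big(\frac R{R_3}\Big)^{3/2-\gamma}
\approx\Big(\frac rR\Big)^{1-\eta}\big(\lambda_1\lambda_2^{1-\gamma-\eta}\lambda_3^{1/2}\big)(x_j).
\]
Apply this to $\Lambda W=\U D'$, with $D'$ vanishing in $B_{R/2}(x_j)$. By the symmetry of $\U$,
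\[
\|\U D\|_{\Omega\setminus B_{R/2}(x_j)}\lesssim(r/R)^{d/2}w_j\|D\|.
\]
Moreover, $\U D$ comes from a solution in $B_{R/2}(x_i)$. Hence~\eqref{eq:sup} yields $k_{ij}\lesssim(r/R)^{d-1+\gamma}\lambda_3(x_i)^{1/2}w_j$. The function $\bar\rho\lambda_3=\max(R,\bar\rho)$ has comparable values at $x_i$ and $x_j$. Therefore
\begin{equation}\label{eq:kij}
k_{ij}\Big(\frac{\bar\rho(x_i)}{\bar\rho(x_j)}\Big)^{1/2}\lesssim\Big(\frac rR\Big)^{d+\gamma-\eta}\big(\lambda_1\lambda_2^{1-\gamma-\eta}\lambda_3\big)(x_j).
\end{equation}

We sum over a dyadic shell $|x_i-x_j|\approx R$. Group the points according to $\lambda_\nu(x_j)\approx2^{a_\nu}$, with integers $0\le a_3\le a_2\le a_1\lesssim\log(R/r)$. If $d=3$, the points of one group lie in boundedly many sets, each the intersection of a ball of radius $CR2^{-a_3}$, a tube of radius $CR2^{-a_2}$ and a slab of width $CR2^{-a_1}$. If $d=2$, then $a_3=0$ and the tube is a disc. So a group has $O((R/r)^d2^{-a_1-a_2-a_3})$ points. The sum of~\eqref{eq:kij} over the shell is thus at most a constant times
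\[
(r/R)^{\gamma-\eta}\sum_{a_1,a_2,a_3}2^{-(\gamma+\eta)a_2}\lesssim(r/R)^{3\gamma/4}\log(R/r).
\]
Multiplied by $(R/r)^{\gamma/2}$, this is summable over the shells.
\end{proof}

\subsection{Application to discretizations of Biot's model}

Let $z=\zeta\ell^{-2}$, with $\ell>0$, $|\zeta|=1$ and $|\arg\zeta|\le3\pi/4$. Spaces are now complex and forms sesquilinear. The function $P_h(z)=z(z+G_h)^{-1}f_h$ is the solution $p\in Q_h$ of
\begin{equation}\label{eq:res}
\zeta S_h(p-f_h,q)+\ell^2a_p(p,q)=0\qquad(q\in Q_h).
\end{equation}
Testing with $p$ and using $\|f_h\|\lesssim\|f\|$ gives
\begin{equation}\label{eq:energy}
\|p\|+\ell\|\nabla p\|\lesssim\|f\|,\qquad a_p(p,\cdot)=(g,\cdot)\ \text{on }Q_h\ \text{ with }\ \ell^2\|g\|\lesssim\|f\| .
\end{equation}

\begin{theorem}\label{thm:res}
Let $h\ge0$, $p=P_h(z)$ and $r=\min\{1,\max(\ell,h)\}$. For every $x\in\overline\Omega$,
\[
\sup_{B_r(x)}|p|+r^{\gamma/2}[p]_{C^{\gamma/2}(B_r(x))}\lesssim\bar\rho(x)^{-1/2}\operatorname*{ess\,sup}_{y\in\Omega}\Big(1+\frac{|x-y|}r\Big)^{-\theta}|f(y)| .
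\]
\end{theorem}

\begin{proof}
For $\ell\ge1$ this follows from~\eqref{eq:energy} and Lemma~\ref{lem:holder}. Let $\ell<1$, so that $\ell\le r$. Choose smooth functions $\chi_i$, supported within distance $2r$ of $x_i$, with $\sum\chi_i^2=1$ on $\overline\Omega$ and $|\nabla\chi_i|\lesssim1/r$. Put
\[
\omega_i=\bar\rho(x_i)^{1/2}(1+|x_i-x|/r)^{-\theta},\qquad \mathcal F=\max_i\omega_i\|f\|_{B_i}.
\]
Then $\omega_i/\omega_j\lesssim1+|x_i-x_j|/r$, and Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:schur}
\sum_jk_{ij}(1+|x_i-x_j|/r)^\theta\,\omega_i/\omega_j\lesssim1 .
\end{equation}
In particular, if each $D_j$ is an atom at $j$, then
\begin{equation}\label{eq:atoms}
\max_i\omega_i\Big\|\U\sum_jD_j\Big\|_{B_i}\lesssim\max_j\omega_j\|D_j\| .
\end{equation}

\emph{Step 1: the data.} We claim that $\max_i\omega_i\|f_h\|_{B_i}\lesssim\mathcal F$. We may assume $h>0$. Let $\Pi f=\sum\lambda_a(f,\lambda_a)/(1,\lambda_a)$, where $\lambda_a$ runs over the piecewise linear hat functions in $Q_h$. This operator is local and $L^2$-bounded. It preserves the integral of a function supported at distance greater than $h$ from $\partial\Omega$. The pair $W=(u_{f_h,h}-u_{f,h},f_h)$ satisfies $\B(W,Z)=(\A(0,f,0),\Lambda Z)$. With $f^j=\chi_j^2f$ we therefore have
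\[
\Lambda\big(W-(0,\Pi f)\big)=\U\sum_j\A\big(0,\ f^j-\Pi f^j,\ -h\nabla\Pi f^j\big).
\]
The $j$th summand is an atom at $j$ of norm $O(\|f\|_{B_j})$. The claim follows from~\eqref{eq:atoms}.

\emph{Step 2: the flux formulation.} We use a divergence that satisfies $(\ddiv_h\Phi,q)=-(\Phi,\nabla q)$ for $q\in Q_h$. For $h=0$ this identity is the definition, and $H$ is the space of fields $\Phi\in L^2$ with $\ddiv_0\Phi\in L^2$. For $h>0$ let $H=L^2(\Omega)^d$ and
\[
\ddiv_h\Phi=-\sum_a(\Phi,\nabla\varphi_a)\psi_a .
\]
Here $\{\varphi_a\}$ is the nodal basis of $Q_h$, and $\psi_a$ is the usual dual basis function on one element containing the node $a$. Thus $(\psi_a,\varphi_b)=\delta_{ab}$, $\int\psi_a=1$ and $\|\psi_a\|\approx h^{-d/2}$. We equip $H$ with the norm $\|\Phi\|_H^2=\|\Phi\|^2+\ell^2\|\ddiv_h\Phi\|^2$. Then
\begin{equation}\label{eq:module}
\|\chi_i\Phi\|_H\lesssim\|\Phi\|_{B_i}+\ell\|\ddiv_h\Phi\|_{B_i}.
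\end{equation}
For $h=0$ this is the product rule. For $h>0$ it follows from
\[
(\chi_i\Phi,\nabla\varphi_a)=-\chi_i(a)(\ddiv_h\Phi,\varphi_a)+O\big(r^{-1}h^{d/2}\|\Phi\|_{\operatorname{supp}\varphi_a}\big).
\]
The function $\ddiv_h(\chi_j\Phi)$ vanishes outside $B_j$ and has integral zero if $\rho_1(x_j)\ge4r$. So $(0,\ddiv_h(\chi_j\Phi),0)$ is an atom at $j$.

Let $\mathcal Rg$ be the pressure component of $\U(0,-g,0)$, so that $S_h(\mathcal Rg,q)=(g,q)$. The operator $\mathcal R$ is symmetric and bounded. Also $(\mathcal Rg,g)\gtrsim\|g\|^2$ when $g=\ddiv_h\Phi$. Indeed, $(\mathcal Rg,g)=\sup_q|(g,q)|^2/S_h(q,q)$, and for $h>0$ and $g=\sum g_a\psi_a$ we may take $q=\sum g_a\varphi_a$.

Now let $\Phi=\ell K\nabla p\in H$. Equation~\eqref{eq:res} says that
\begin{equation}\label{eq:pflux}
p=f_h+\zeta^{-1}\ell\,\mathcal R\ddiv_h\Phi .
\end{equation}
Since $(K^{-1}\Phi,\Psi)=-\ell(p,\ddiv_h\Psi)$, we find for all $\Psi\in H$
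\[
\mathfrak b(\Phi,\Psi):=(K^{-1}\Phi,\Psi)+\zeta^{-1}\ell^2(\mathcal R\ddiv_h\Phi,\ddiv_h\Psi)=-\ell(f_h,\ddiv_h\Psi).
\]

\emph{Step 3: localization.} Define $\mathcal E:H\to\bigoplus_iH$ and $\mathcal P:\bigoplus_iH\to H$ by $\mathcal E\Psi=(\chi_i\Psi)_i$ and $\mathcal Py=\sum\chi_iy_i$. Both are bounded, by~\eqref{eq:module} and bounded overlap, and $\mathcal{PE}=I$. Define $A$ on $\bigoplus_iH$ by
\[
(Ay,y')=\mathfrak b(\mathcal Py,\mathcal Py')+\big((I-\mathcal{EP})y,(I-\mathcal{EP})y'\big).
\]
As $|\arg\zeta|\le3\pi/4$, we have
\[
|(Ay,y)|\gtrsim\|\mathcal Py\|_H^2+\|(I-\mathcal{EP})y\|^2\gtrsim\|y\|^2 .
\]
All blocks $A_{ij}$ are uniformly bounded. If $|x_i-x_j|>8r$, only the term containing $\mathcal R$ contributes, and it pairs two atoms. In that case $\|A_{ij}\|\lesssim\min(k_{ij},k_{ji})$. By~\eqref{eq:schur}, Lemma~\ref{lem:matrix} applies to the points $x_i/r$.

For $y=\mathcal E\Phi$ we have $(Ay,y')=-\ell(f_h,\ddiv_h\mathcal Py')$, so that $\|(Ay)_i\|_H\lesssim\|f_h\|_{B_i}$. Lemma~\ref{lem:matrix} and Step 1 give $\max_i\omega_i\|\chi_i\Phi\|_H\lesssim\mathcal F$. Write $\Phi=\sum_j\chi_j(\chi_j\Phi)$ in~\eqref{eq:pflux} and use~\eqref{eq:atoms}. We conclude that
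\[
\max_i\omega_i\big(\|p\|_{B_i}+\ell\|\nabla p\|_{B_i}+\ell\|\ddiv_h\Phi\|_{B_i}\big)\lesssim\mathcal F .
\]

\emph{Step 4: pointwise bounds.} Choose $i$ with $|x_i-x|\le r$. Then $B_{2r}(x)\subset B_i$ and $\omega_i\approx\bar\rho(x)^{1/2}$. Since $\bar\rho\le1$, the quantity $r^{-d/2}\mathcal F$ is bounded by a constant times the supremum in the statement. If $r=\ell$, apply Lemma~\ref{lem:holder} with $g=-\ell^{-1}\ddiv_h\Phi$. If $r=h$, apply the inverse inequality.
\end{proof}

\section{Error estimates for the fully discrete problem}\label{sec:error}

We first compare the discrete and exact resolvents.

\begin{lemma}\label{lem:reserr}
There is $\sigma\in(0,1)$ such that, for $z$ as above and $x\in\overline\Omega\setminus\V$,
\[
|P_h(z)(x)-P_0(z)(x)|\lesssim\rho(x)^{-1/2}\big(h^\sigma+(h/\ell)^\sigma\big)\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
For $\ell<h$ this follows from Theorem~\ref{thm:res}. Let $h\le r=\min(1,\ell)$, $p=P_0(z)$ and $p_h=P_h(z)$. We first show that
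\begin{equation}\label{eq:L2}
\|p-p_h\|\lesssim(h/r)^{\sigma_0}\|f\|,
\end{equation}
with $\sigma_0$ from Lemma~\ref{lem:approx}. Let $\tilde p\in Q_h$ be the interpolant of $p$ in that lemma, applied to the Darcy system. By~\eqref{eq:energy},
\[
\|p-\tilde p\|+h\|\nabla\tilde p\|+\ell\|\nabla(p-\tilde p)\|\lesssim(h/r)^{\sigma_0}\|f\| .
\]
The same lemma for the elasticity system, together with C\'ea's lemma, gives
\[
|(S-S_h^\circ)(w,q)|=|a(u_w,u_q-u_{q,h})|\lesssim(h/r)^{\sigma_0}\|w\|\,(\|q\|+r\|\nabla q\|).
\]
The function $e=p_h-\tilde p$ satisfies
\begin{multline*}
\zeta S_h(e,e)+\ell^2a_p(e,e)=\zeta(S-S_h^\circ)(p-f,e)+\zeta S_h^\circ(p-\tilde p,e)\\
-\zeta c_h(\tilde p,e)+\ell^2a_p(p-\tilde p,e).
\end{multline*}
The left side has modulus at least $c(\|e\|+\ell\|\nabla e\|)^2$. The right side is $O((h/r)^{\sigma_0}\|f\|(\|e\|+\ell\|\nabla e\|))$. This proves~\eqref{eq:L2}.

Let $N\ge1$. Split $f$ into its parts inside and outside $B_{Nr}(x)$, and let $e_1$ and $e_2$ be the corresponding errors. Theorem~\ref{thm:res} gives $|e_2(x)|\lesssim\rho(x)^{-1/2}N^{-\theta}\|f\|_\infty$. We compare $e_1(x)$ with its mean over $B_{r/N}(x)$, using~\eqref{eq:L2} and the H\"older bound of Theorem~\ref{thm:res}:
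\[
|e_1(x)|\lesssim\big(N^d(h/r)^{\sigma_0}+\rho(x)^{-1/2}N^{-\gamma/2}\big)\|f\|_\infty .
\]
The choice $N=(r/h)^{\sigma_0/(2d)}$ gives the result with $\sigma=\sigma_0\theta/(2d)$.
\end{proof}

We can now prove the main result. Recall that $\rho\equiv1$ in two dimensions, and also in three dimensions when all vertices are regular.

\begin{theorem}\label{thm:main}
Assume (A). Let $f\in L^\infty(\Omega)$, let $p$ solve~\eqref{eq:model}, and let $p_h^n$ solve~\eqref{eq:scheme}. For all $h,\tau,\kappa>0$, $\delta\ge0$, $n\ge1$ and $x\in\overline\Omega\setminus\V$,
\begin{align}
\sup_{t>0}|p(x,t)|+|p_h^n(x)|&\lesssim\rho(x)^{-1/2}\|f\|_\infty,\label{eq:wmp}\\
|p_h^n(x)-\E\,p(x,\Theta_n)|&\lesssim\rho(x)^{-1/2}\Big(h^2+\frac{h^2}{\delta^2+\kappa t_n}\Big)^{\sigma/2}\|f\|_\infty,\label{eq:main}\\
|\E\,p(x,\Theta_n)-p(x,t_n)|&\lesssim\rho(x)^{-1/2}\,\frac{\delta^2+\kappa\tau}{\kappa t_n}\,\|f\|_\infty .\label{eq:shift}
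\end{align}
\end{theorem}

\begin{proof}
Let $\Gamma_t$ consist of the arc $|z|=1/t$, $|\arg z|\le3\pi/4$, and the rays $\arg z=\pm3\pi/4$, $|z|\ge1/t$. For $h\ge0$,
\[
e^{-tG_h}f_h=\frac1{2\pi i}\int_{\Gamma_t}e^{zt}P_h(z)\,\frac{dz}z .
\]
By Theorem~\ref{thm:res} this integral and its time derivatives converge in $C(\overline\Omega)$. Put $m=\rho(x)^{-1/2}\|f\|_\infty$. Theorem~\ref{thm:res} and Lemma~\ref{lem:reserr} give
\begin{gather*}
|t^j\partial_t^je^{-tG_h}f_h(x)|\lesssim m\qquad(j=0,1,2),\\
|e^{-tG_h}f_h(x)-e^{-tG}f(x)|\lesssim\big(h^\sigma+(h^2/t)^{\sigma/2}\big)m .
\end{gather*}
Set $t=\kappa\Theta_n$, take expectations, and use Lemma~\ref{lem:time} with $\nu=\sigma/2$. This proves~\eqref{eq:wmp} and~\eqref{eq:main}.

The derivative bounds also imply
\[
|p(x,t)-p(x,t_n)-(t-t_n)\partial_tp(x,t_n)|\lesssim m\,(t-t_n)^2/t_n^2\qquad(t>0).
\]
Here Taylor's formula is used for $|t-t_n|\le t_n/2$, and the terms are bounded separately otherwise. Let $\vartheta=(\delta^2+\kappa\tau)/(\kappa t_n)$. By Lemma~\ref{lem:time}, the left side of~\eqref{eq:shift} is $O(m(\vartheta+\vartheta^2))$. It is also $O(m)$, and~\eqref{eq:shift} follows.
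\end{proof}

The following consequence of~\eqref{eq:main} expresses the removal of the oscillations.

\begin{corollary}\label{cor:osc}
Let $\V=\emptyset$ and $0<\delta^2=\varepsilon h^2\le1$. Put $\mathfrak e=C\varepsilon^{-\sigma/2}\|f\|_\infty$, with a suitable constant $C$. For all $h$, $\tau$, $\kappa$, $n\ge1$ and $x,y\in\overline\Omega$:
\begin{itemize}
\item[(i)] $\inf_{t>0}p(x,t)-\mathfrak e\le p_h^n(x)\le\sup_{t>0}p(x,t)+\mathfrak e$.
\item[(ii)] If $p(x,t)\le p(y,t)$ for all $t>0$, then $p_h^n(x)\le p_h^n(y)+2\mathfrak e$.
\end{itemize}
If $\V\ne\emptyset$, the same holds at any fixed positive distance from $\V$, with $C$ depending on that distance.
\end{corollary}

\begin{remark}
The parameter may grow as the mesh is refined. For $\delta^2=h$, the spurious oscillations are $O(h^{\sigma/2})$ uniformly in $\tau$, $\kappa$ and $n$. The price~\eqref{eq:shift} of the time averaging is then $O(h/(\kappa t_n)+\tau/t_n)$, which is of first order.
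\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also applies to an arbitrary load that is constant in time, if $f\in Q_h$ is taken to be the computed undrained pressure for $\delta=0$ and $p(t)=e^{-\kappa tG}f$. In that case $p_h^n=r_n(G_h)f$, so $f_h=f$ and Step 1 of Theorem~\ref{thm:res} is not needed. In Lemma~\ref{lem:reserr} one splits $f$ by its nodal values, and the identity for $e$ gains the term $\zeta c_h(f,e)=O(h\|f\|\|\nabla e\|)$. The rest is unchanged.
\end{remark}

\begin{remark}
The bound~\eqref{eq:wmp} for the exact pressure holds for every measurable, bounded, symmetric and uniformly positive definite $K$. For $h=0$, the proof of Theorem~\ref{thm:res} uses only the ellipticity of $K$ and De Giorgi's estimate.
\end{remark}

\section{Benchmark problems}\label{sec:bench}

We indicate what the theorem says about standard tests; no computations are reported.

Let $s=0$ and $\alpha=I$, let the boundary be clamped or sliding except for a free drained part, and apply a uniform normal load $p_0>0$ on that part. By the divergence theorem this is~\eqref{eq:model} with $f\equiv p_0$. Every such problem on a polygon is covered, with $\rho\equiv1$.

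In three dimensions, the proof of Lemma~\ref{lem:decay} shows that a vertex is regular if the domain, coefficients and boundary conditions near it are invariant under translations in one direction. Vertices created only by the choice of $\mathcal K$ are thus harmless. By reflection in the walls, a box of horizontal isotropic layers with sliding lateral walls, a clamped bottom and a free top has $\V=\emptyset$.

For Terzaghi's homogeneous column in such a box, with impermeable walls and bottom, the exact pressure lies in $[0,p_0]$ and increases with depth. By Corollary~\ref{cor:osc}, the discrete pressure has both properties up to $O(\varepsilon^{-\sigma/2})p_0$ on any unstructured mesh of our class. For a specimen with a Mandel--Cryer effect, the discrete overshoot exceeds the physical one by at most this order.

The layered test of~\cite{haga,RGHZ} fits our assumptions. However, our constants depend on the ratio between the permeabilities of the layers, so they say little when this ratio is $10^8$. Fluid sources and the rigid plate condition of Mandel's problem are not treated.

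\section{Conclusions}\label{sec:concl}

In two and three dimensions, the pressure rate stabilization acts as a random change of time, up to a maximum norm error that is algebraically small in the stabilization parameter. This justifies its use against spurious oscillations on general polygonal and polyhedral bodies. The exact and discrete pressures also obey a weak maximum principle, in which stress singularities along edges and at the corners of polygons cause no loss.

We do not claim that the discrete operator is an M-matrix. For the parameters that are optimal in one dimension, the theorem bounds the oscillations and proves their decay in time, but it does not show that they vanish. The constants and the exponent $\sigma$ are not explicit. We have not determined whether the weight at irregular vertices is necessary, nor how the estimates depend on the permeability contrast.

\appendix
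\section{Local regularity}

We treat three systems at once: the undrained system, the elasticity system with $\B=a$, and the Darcy system with $\B=a_p$. The last two have no pressure component, so $\Lambda W=\nabla u$. In the Darcy system $u$ is scalar, $X_h=Q_h$, and $V_F$ is $\{0\}$ on $\Gamma_p$ and $\mathbb R$ elsewhere. All three satisfy~\eqref{eq:infsup}, and every functional bounded with respect to $\|\Lambda\cdot\|$ has the form $\B(W,\cdot)$. We write $[L]=(L,0,0)$ for a matrix $L$, and $c$ denotes small positive constants.

Fix a centre $x\in\overline\Omega$ and a radius $t\le c$. Take the mean of $v$ over $B_{2t}\setminus B_t$. Let $\bar v$ be its orthogonal projection onto the intersection of the spaces $V_F$, over all boundary facets within distance $2t$ of $x$. Then $\bar v=0$ if $v$ vanishes outside $B_t$. Each of these facets has a part of measure $\gtrsim t^{d-1}$ within distance $3t$ of $x$. So the trace and Sobolev--Poincar\'e inequalities give, for a fixed $k\ge4$,
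\begin{equation}\label{eq:poinc}
\begin{aligned}
\|v-\bar v\|_{L^3(B_{2t})}&\lesssim t^{1-d/6}\|\nabla v\|_{B_{kt}},\\
\|v-\bar v\|_{B_{2t}}&\lesssim t^{1-d/6}\|\nabla v\|_{L^{3/2}(B_{kt})}\lesssim t\|\nabla v\|_{B_{kt}} .
\end{aligned}
\end{equation}
Let $\chi$ be a cutoff that equals $1$ on $B_{5t/4}$, is supported within distance $3t/2$ of $x$, and satisfies $|\nabla^j\chi|\lesssim t^{-j}$. Write $W^\chi=\chi(u-\bar u,p)$ and $Z^\chi=\chi(v-\bar v,q)$; these satisfy the boundary conditions. For $h=0$ the product rule gives
\begin{equation}\label{eq:cut}
\B(W^\chi,Z)=\B(W,Z^\chi)+\mathcal L(Z),
\end{equation}
where
\[
\mathcal L(Z)=\big(\A[(u-\bar u)\otimes\nabla\chi],\Lambda Z\big)-\big(\A\Lambda W,[(v-\bar v)\otimes\nabla\chi]\big).
\]

\begin{lemma}\label{lem:reg}
Let $R\le1$, let $D$ be $H^1$ on each cell, and let $g\in L^2$. Suppose that $W\in X_0$ satisfies $\B(W,Z)=(D,\Lambda Z)+(g,v)$ for all $Z$ that vanish outside $B_R$. Put
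\[
\mathcal N=\|\Lambda W\|_{B_R}+\|D\|_{B_R}+R\|\nabla D\|_{B_R}+R\|g\|_{B_R},
\]
with $\nabla D$ taken cell by cell. Then:
\begin{itemize}
\item[(i)] $\|\Lambda W\|_{L^m(B_{R/2})}\lesssim R^{d/m-d/2}\mathcal N$ for some fixed $m>2$.
\item[(ii)] $R\|\partial_e\Lambda W\|_{B_{R/2}}\lesssim\mathcal N$ if the unit vector $e$ is parallel to all facets that meet the ball of radius $R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Rescale so that $R=1$ and $\mathcal N=1$, and let $\langle\cdot\rangle_t$ denote the mean over a small ball of radius $t$. By~\eqref{eq:infsup}, \eqref{eq:cut} and~\eqref{eq:poinc},
\[
\langle|\Lambda W|^2\rangle_t^{1/2}\lesssim\langle|\Lambda W|^{3/2}\rangle_{kt}^{2/3}+\langle|D|^2\rangle_{kt}^{1/2}+t\langle|g|^{3/2}\rangle_{kt}^{2/3}.
\]
By H\"older's inequality and $\|g\|_{B_1}\le1$, the last term is at most
\[
Ct^{1-d/3}\langle|g|\rangle_{kt}^{1/3}\lesssim\langle1+|g|\rangle_{kt}^{1/2}.
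\]
The function $Y=|D|+(1+|g|)^{1/2}$ is bounded in $L^4(B_{3/4})$. Gehring's lemma~\cite[Chapter V]{giaquinta} states that such a reverse H\"older inequality, with remainder $\langle Y^2\rangle^{1/2}_{kt}$, implies a local $L^m$ bound for some $m>2$ in terms of $\|\Lambda W\|_{L^2}$ and $\|Y\|_{L^4}$. We apply it after extension by zero outside $\Omega$.

(ii) The coefficients and boundary conditions in the ball are invariant under translations along $e$. Apply~\eqref{eq:cut} with $t=cR$ to a difference quotient $W'=(u',p')$ of $W$, with $\bar u$ replaced by $0$. We have $\|u'\|_{B_{2t}}\lesssim\|\nabla u\|_{B_R}$. In the term containing $g$ and in the last term of $\mathcal L$, move the difference quotient to the other factor. By~\eqref{eq:poinc}, the right side of~\eqref{eq:cut} is then $O(R^{-1}\mathcal N\|\Lambda Z\|)$. Use~\eqref{eq:infsup} and cover $B_{R/2}$ by such balls.
\end{proof}

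Let $J_h:X_0\to X_h$ be a Cl\'ement interpolant. At boundary nodes we use local means, projected onto the intersection of the relevant spaces $V_F$ for $u$, and replaced by zero on $\Gamma_p$ for $p$. On an element $T$ with patch $\omega_T$, of diameter $O(h)$, we have $\|\Lambda W-\Lambda J_hW\|_T\lesssim\|\Lambda W\|_{\omega_T}$. If $\omega_T$ does not touch a facet, the bound $Ch\|\nabla\Lambda W\|_{\omega_T}$ holds as well. The interpolation error for $u$ in $L^2$ is $O(h\|\nabla u\|)$.

\begin{lemma}\label{lem:approx}
There is $\sigma_0\in(0,1)$ with the following property. If $h\le R\le1$ and $W\in X_0$ satisfies $\B(W,Z)=(D,\Lambda Z)+(g,v)$ for all $Z\in X_0$, then
\[
\|\Lambda W-\Lambda J_hW\|\lesssim(h/R)^{\sigma_0}\big(\|\Lambda W\|+\|D\|+R\|\nabla D\|+R\|g\|\big).
\]
\end{lemma}

\begin{proof}
We may assume $h\le cR$. Let $\mathcal N$ be the sum on the right and let $t=\sqrt{hR}$. Cover $\Omega$ by balls of radius $R/2$ with bounded overlap. Lemma~\ref{lem:reg}(i) and H\"older's inequality give $\|\Lambda W\|_{\{\rho_1<2t\}}\lesssim(t/R)^{1/2-1/m}\mathcal N$. Lemma~\ref{lem:reg}(ii), on balls of radius $t/2$, gives $\|\nabla\Lambda W\|_{\{\rho_1>t/2\}}\lesssim\mathcal N/t$. The error is therefore $O(((t/R)^{1/2-1/m}+h/t)\mathcal N)$.
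\end{proof}

\begin{lemma}\label{lem:compare}
Let $W_h\in X_h$ be a solution in $B_R$, with $R\le1$. There is a fixed $c>0$ such that, for $t=cR\ge8h$, some solution $W\in X_0$ in $B_t$ satisfies
\[
\|\Lambda W_h-\Lambda W\|_{B_t}\lesssim(h/R)^{\sigma_0}\|\Lambda W_h\|_{B_R}.
\]
\end{lemma}

\begin{proof}
Normalize so that $\|\Lambda W_h\|_{B_R}=1$. Let $\mathcal L$ be the functional in~\eqref{eq:cut} built from $W_h$. By~\eqref{eq:poinc}, $|\mathcal L(Z)|\lesssim\|\Lambda Z\|$. Also $\mathcal L(Z)=0$ if $Z$ vanishes outside $B_t$. Since $\bar v$ is a projected mean, we can write $\mathcal L(Z)=(D,\Lambda Z)+(g,v)$ with $\|D\|+R\|\nabla D\|+R\|g\|\lesssim1$. Let $W\in X_0$ solve $\B(W,\cdot)=\mathcal L$. It is a solution in $B_t$, and Lemma~\ref{lem:approx} gives $\|\Lambda W-\Lambda J_hW\|\lesssim(h/R)^{\sigma_0}$.

Let $I_h$ be the nodal interpolant. For $Z\in X_h$, superapproximation and~\eqref{eq:poinc} give
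\[
\|\Lambda I_hZ^\chi-\chi\Lambda Z-[(v-\bar v)\otimes\nabla\chi]\|\lesssim(h/t)\|\Lambda Z\|_{B_{kt}} .
\]
To see this on an element, subtract the local mean of $v-\bar v$ and a local value of $\chi$, and use inverse inequalities. Apply the estimate to both $Z$ and $W_h$. Since $\B(W_h,I_hZ^\chi)=0$, we get
\[
\B(I_hW_h^\chi,Z)=\mathcal L(Z)+O(h/t)\|\Lambda Z\|\qquad(Z\in X_h).
\]
On the other hand, $\B(J_hW,Z)=\mathcal L(Z)+O((h/R)^{\sigma_0})\|\Lambda Z\|$. By~\eqref{eq:infsup}, $\|\Lambda(I_hW_h^\chi-J_hW)\|\lesssim(h/R)^{\sigma_0}$. Finally, $\Lambda I_hW_h^\chi=\Lambda W_h$ on $B_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Let first $h=0$. We prove the four estimates with $\eta=0$ and some $\gamma_0>0$ in place of $\gamma$. It suffices to consider $r\le cR$, and we rescale to $R=1$. Lemma~\ref{lem:reg}(i) gives $E(r)\lesssim r^{-d/m}E(1)$. This is the fourth estimate, and also the third when $d=2$.

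We use an elementary property of the fixed complex $\mathcal K$: facets that all meet a ball of radius $t\le c$ have a common face within distance $Ct$ of its centre.

Let $d=3$, and suppose that $R$ is at most the distance from $x$ to the vertices. Then the facets that meet the ball of radius $cR$ contain a common edge, with direction $e$, say. By Lemma~\ref{lem:reg}(ii), $\partial_eW$ is again a solution in a smaller ball. So both $\Lambda W$ and $\partial_e\Lambda W$ lie in $L^m$, and $\Lambda W$ is bounded in $L^m$ on each cross section orthogonal to $e$. H\"older's inequality gives $E(r)\lesssim r^{-2/m}E(1)$.

For the third estimate in general, let $x'$ be the vertex nearest to $x$. If $|x-x'|\ge R/4$, the case just treated applies. Otherwise $x'$ is regular. We then use balls centred at $x'$ down to the radius $2\max(r,|x-x'|)$, and the previous case below the radius $|x-x'|$.

If $R\le\rho_2(x)$, the ball of radius $cR$ meets at most one facet. Let $n$ be its normal, or any unit vector if there is no such facet. By Lemma~\ref{lem:reg}(ii), all tangential derivatives of $\Lambda W$, of every order, lie in $L^2$ in a smaller ball. Let $\nabla'u$ be the tangential gradient and $\mathbf t=(\mathcal C\nabla u-p\alpha)n$ the traction. The equilibrium equation expresses $\partial_n\mathbf t$ through tangential derivatives of $\Lambda W$, and $\partial_n\nabla'u=\nabla'\partial_nu$. Hence $\mathbf t$ and $\nabla'u$ are bounded on each side of the facet. Together with $\alpha:\nabla u+sp=0$, they determine $(\partial_nu,p)$ through a linear system with matrix
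\[
\begin{pmatrix}\mathcal C_n&-\alpha n\\-(\alpha n)^T&-s\end{pmatrix}.
\]
It is invertible, because the acoustic tensor $\mathcal C_n$ is positive definite and $\alpha n\neq0$. So $\Lambda W$ is bounded, which is the second estimate.

If $R\le\rho_1(x)$, Lemma~\ref{lem:reg}(ii) applies in all directions and gives $|\nabla\Lambda W|\lesssim E(1)$ near $x$. Subtract the best constant state, cut off outside $B_{R/2}$. Since $\Lambda W(x)$ is itself a constant state, the first estimate follows.

Now let $h>0$, and consider one of the estimates $E(r)\lesssim(R/r)^\beta E(R)$ just proved. For a discrete solution, Lemma~\ref{lem:compare} gives
\[
E(\vartheta R)\le C\big(\vartheta^{-\beta}+\vartheta^{-d/2}(h/R)^{\sigma_0}\big)E(R)\qquad(\vartheta\le c).
\]
Given $\eta'>0$, fix $\vartheta$ with $C\vartheta^{\eta'}\le1/2$. Then $E(\vartheta R)\le\vartheta^{-\beta-\eta'}E(R)$ whenever $R\ge C(\vartheta)h$. We iterate this inequality; the remaining radii between $h$ and $C(\vartheta)h$ cost a constant. So the discrete estimate holds with exponent $\beta+\eta'$. The same argument applies to $\widehat E$ with $\beta=-1$, because constant states are discrete solutions and can be subtracted at each step. Take $\gamma<\min(\gamma_0,1/2)$ and $\eta'\le\min(\gamma/4,\gamma_0-\gamma)$.
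\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
For the Darcy system with $h=0$, De Giorgi's estimate with mixed boundary conditions (see~\cite{tER}) states that local solutions satisfy $E(t')\lesssim(t/t')^{1-\gamma_0}E(t)$ for $t'\le t$, with some $\gamma_0>0$. After decreasing $\gamma$ if necessary, the last paragraph of the preceding proof gives this bound for discrete solutions, with $\gamma$ in place of $\gamma_0$ and for $t'\ge h$.

If $h\ge cr$, the lemma is an inverse inequality. Otherwise let $y\in B_{3r/2}(x)$ and $h\le t\le cr$. Let $w\in Q_h$ solve $a_p(w,q)=(1_{B_t(y)}g,q-\bar q)$ for all $q\in Q_h$. Then $\|\nabla w\|\lesssim t\|g\|_{B_{2r}(x)}$, and $p-w$ is a solution in $B_t(y)$. So $I(t)=\|\nabla p\|_{B_t(y)}$ satisfies
\[
I(t')\lesssim(t'/t)^{d/2-1+\gamma}I(t)+t\|g\|_{B_{2r}(x)}\qquad(h\le t'\le t).
\]
Since $d/2-1+\gamma/2<1$, iteration with a small fixed ratio $t'/t$ yields
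\[
I(t)\lesssim(t/r)^{d/2-1+\gamma/2}\big(\|\nabla p\|_{B_{2r}(x)}+r\|g\|_{B_{2r}(x)}\big)\qquad(h\le t\le cr).
\]
The inverse inequality extends this to $t<h$. Morrey's Dirichlet growth theorem completes the proof.
\end{proof}

\end{document}
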